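\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\s{\mathfrak{s}}
\def\x{\underline{x}}
\def\M{\mathcal{M}}

\begin{document}

\title{Spinor states of real rational curves in non-convex\\ real algebraic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: real algebraic manifold, Welschinger invariant, stable map, jet space.}
\footnotetext{AMS Classification: 14N35, 14P25, 53D45.}}

\noindent{\bf Abstract:}

Welschinger's count of real rational curves with spinor states, through a generic real configuration of points, makes sense on every smooth real projective threefold with an orientable real component $L$. We prove that it is independent of the configuration under a positivity condition much weaker than convexity. The result covers all Fano threefolds with canonical singularities away from $L$. When the points are real, it only requires the anticanonical class to be ample along $L$, with no condition elsewhere. The curves counted are the irreducible algebraic ones, also when Gromov-Witten theory is not enumerative. Two explicit examples show that the invariance fails on general smooth projective threefolds, and already on weak Fano ones.

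\section*{Introduction}

Let $(X,c_X)$ be a smooth real projective threefold and $L$ an orientable connected component of $\R X$, equipped with a spin structure $\s$. Let $d\in H_2(X;\Z)$ satisfy $c_1(X)d=2k>0$. Consider a generic $c_X$-invariant configuration $\x$ of $k$ points, of which $r\geq1$ lie in $L$ and the others are not real. A finite number $N_d$ of irreducible rational curves of class $d$ pass through $\x$. Let ${\cal R}_d(\x)$ be the set of the real ones. In \cite{W1}, Welschinger attached to each of them a sign $sp(A)$, its spinor state, and introduced the sum
$$\chi^{d,\s}_r(\x)=\sum_{A\in{\cal R}_d(\x)}sp(A).$$
He proved that it does not depend on $\x$ when $X$ is convex, with a restriction if $c_1(X)d=4$, and when $X$ is the blow-up of $\C P^3$ at one point.

This theorem was later extended to real symplectic six-manifolds. The strongly semipositive case is due to Welschinger \cite{W2}, see also Cho \cite{Cho}, and the general orientable case to Solomon \cite{Sol}, see also Chen and Zinger \cite{CZ}. These works count solutions of a generic, or virtually perturbed, Cauchy-Riemann equation. They imply the invariance of the algebraic count when all stable maps through $\x$ are irreducible, as happens on smooth Fano threefolds. On other threefolds, reducible stable maps may pass through every configuration, and the symplectic theory does not separate their contribution from that of the irreducible curves. Our main result concerns the irreducible curves alone.

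\begin{theo}\label{theointro}
The integer $\chi^{d,\s}_r(\x)$ is independent of the generic configuration $\x$ in each of the following cases.

1) The class $c_1(X)$ is non-negative on rational curves, and the points of $L$ lying on a rational curve where it vanishes are contained in countably many algebraic curves.

2) The manifold $X$ is a real resolution of a real Fano threefold $Y$ with canonical singularities, the resolution is an isomorphism near $L$, and $-K_Y\cdot d=2k$.

3) All the points of $\x$ are real, and $-K_X$ is the sum of an ample $\Q$-divisor and of an effective $\Q$-divisor disjoint from $L$.
\end{theo}

The three cases are instances of a single statement, Theorem \ref{maintheorem}. The first one contains the convex threefolds, without restriction on $d$, and allows surfaces swept out by $K_X$-trivial curves away from $L$. The third one imposes nothing outside $L$: there $X$ may carry families of rational curves of arbitrarily negative Chern number. Toric threefolds with compact real torus give an unbounded supply of examples, see \S\ref{subsecttoric}. Writing $\chi^{d,\s}_r$ for the invariant, we get lower bounds.

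\begin{cor}\label{corintro}
In these three cases, $|\chi^{d,\s}_r|\leq\#{\cal R}_d(\x)\leq N_d$ for every generic $\x$.
\end{cor}

Since the symplectic invariants exist without any positivity, one could hope for the same in the algebraic setting. This is false, see Theorem \ref{theofail}.

\begin{theo}\label{introfail}
There are smooth real projective threefolds $X_1$, $X_2$ whose real part is a $3$-torus, each with a class $d$ for which $\chi^{d,\s}_3(\x)$ depends on $\x$, for every $\s$. On $X_1$, the anticanonical class is nef and big. On $X_2$, it is negative on exactly two irreducible curves, and positive on all the other ones meeting the real part.
\end{theo}

Orientability of $L$ cannot be dropped either, even for convex threefolds, see Remark \ref{remquadric}. We do not know whether case 3) extends to configurations with non-real points, and we do not treat the case $r=0$.

The closest earlier results are in complex dimension two. Itenberg, Kharlamov and Shustin \cite{IKS} obtained invariant counts on real del Pezzo surfaces with a $(-2)$-curve, and Brugall\'e and Puignau \cite{BP} studied real curves in the presence of such a curve by symplectic sum formulas. Our method is different. We prove that when holomorphic discs develop a bubble of any Chern number, the jet of their limit satisfies enough conditions for the degeneration to have complex codimension at least one. We then perturb the Cauchy-Riemann equation only near the real part of the curves, so that these conditions survive. Isolating the main component of a moduli space by conditions at the nodes is in the spirit of Zinger's work in genus one \cite{Zi}. The perturbation uses Gromov's graph construction \cite{Gro} and the marking by a divisor of Cieliebak and Mohnke \cite{CM}. The sign computation at real nodes is that of \cite{Sol}, \cite{Cho}.

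The paper has four sections. The first one establishes the estimate on jets. The second one recalls spinor states and states the main theorem, which is proved in the third one. The last one contains the examples and counterexamples.

\tableofcontents

\section{Bubbles and jets}

In this section, $X\subset\C P^N$ is any smooth projective threefold. No real structure is needed.

\subsection{Arcs absorbing a bubble}

An {\it arc} is a holomorphic germ $\gamma:(\C,0)\to X$, possibly constant. Let $V_\gamma$ be the free $\C\{z\}$-module of germs of sections of $\gamma^*TX$. The manifold $J_n$ of $n$-jets of arcs has tangent space $V_\gamma/z^{n+1}V_\gamma$ at $j^n\gamma$.

Let $\beta\in H_2(X;\Z)$ have degree $b>0$ and let $y=(y_1,\dots,y_\ell)$ be $\ell\geq0$ distinct points of $X$. We say that $\gamma$ {\it absorbs} $(\beta,y)$ if there are holomorphic maps $f_m$ from a fixed disc $\Delta$ centered at $0$ to $X$, and points $w_{m,i}\to0$, with the following properties. The maps $f_m$ converge to $\gamma$ on compact subsets of $\Delta\setminus\{0\}$, and $f_m(w_{m,i})\to y_i$. Moreover, if $f_m$ is restricted to a small disc around $0$ and capped off in a ball around $\gamma(0)$, the resulting sphere has class $\beta$ for $m$ large. Put
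$$c=2-c_1(X)\beta+2\ell,\qquad n=\max(c,1).$$

\begin{prop}\label{propjets}
There is a countable family ${\cal Z}(\beta,\ell)$ of locally closed complex submanifolds $Z\subset J_n\times X^\ell$ with the following properties.

1) If $\gamma$ absorbs $(\beta,y)$, then $(j^n\gamma,y)$ belongs to one of them.

2) Each projection $Z\to X^\ell$ has constant rank. If it is a submersion, then at every point $(j^n\gamma,y)\in Z$, the kernel of its differential lies in a submodule of $V_\gamma/z^{n+1}V_\gamma$ which contains $z\gamma'$ and has codimension at least $c$. In particular, $Z$ then has codimension at least $c$.
\end{prop}

\subsection{Reduction to finite dimensional families}

Let $\Lambda$ be a polydisc and $W=\Lambda\times\Delta'\times\Delta$ its product with two discs, with coordinates $(\lambda,t,z)$. Put $\Sigma=\{t=z=0\}$. A {\it wedge} consists of a holomorphic map $\Psi$ from $W$ to the affine cone over $X$, of holomorphic functions $w_i(\lambda,t)$ vanishing for $t=0$, and of holomorphic maps $y_i(\lambda,t)\in X$ with pairwise distinct values, such that:

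-- the zero set of $\Psi$ is $\Sigma$, so that $\Psi$ defines $\Phi:W\setminus\Sigma\to X$;

-- $\Psi(\lambda,0,z)=z^b\Gamma_\lambda(z)$, where $\Gamma_\lambda$ has no zero and thus defines an arc $\gamma_\lambda$;

-- for $t\neq0$ we have $\Phi(\lambda,t,w_i)=y_i$, and the bubble of $\Phi(\lambda,t,\cdot)$ as $t\to0$ has class $\beta$.

\begin{lemma}\label{lemmawedge}
There are countably many wedges such that, whenever $\gamma$ absorbs $(\beta,y)$, the pair $(j^n\gamma,y)$ equals $(j^n\gamma_\lambda,y(\lambda,0))$ for one of them and some $\lambda$.
\end{lemma}

\begin{proof}
We truncate by Weierstrass division, as in Drinfeld's proof of the formal arc theorem \cite{Dr}. Using generic projections, cover $X$ by finitely many open sets $O$ of the following kind. In suitable coordinates, $\pi=(X_0:\dots:X_3)$ is a finite morphism $X\to\C P^3$ which maps $O$ isomorphically onto a ball $B$ of the chart $X_0\neq0$. Moreover, some form $\delta(X_0,\dots,X_3)$, divisible by $X_0$, vanishes on the branch locus of $\pi$ and nowhere on $B$. As $\pi$ is finite, the norm of a point of the cone over $X$ is bounded by a constant times the norm of its first four coordinates.

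{\it Step 1: truncation.} Suppose that $\gamma$ absorbs $(\beta,y)$ and that $\gamma(0)\in O$. Let $\Gamma$ be the lift of $\gamma$ with $X_0=1$, and $G$ the first four coordinates of $z^b\Gamma$. Put $\sigma=b\deg\delta$ and $D=(n+2)\sigma+\ell$. Write $G=G^\flat+z^DR$, where $G^\flat$ is polynomial of degree less than $D$. Shrink $\Delta$ to a disc of rational radius such that $z^{-b}(G-\tau z^DR)$ defines a map $\overline\Delta\to B$ for every $\tau\in[0,1]$.

For $m$ large, $f_m$ meets $\{X_0=0\}$ in $b$ points, counted with multiplicities, which tend to $0$. Multiply the affine coordinates $(1,X_1/X_0,\dots)$ of $f_m$ by the monic polynomial with these roots. We obtain lifts $\Psi_m$ without zeros, and they converge to $z^b\Gamma$ on $\overline\Delta$ by the maximum principle. Let $G_m$ be their first four coordinates, and $P_m\to z^\sigma$ the monic polynomial whose roots are the zeros of $\delta(G_m)$ in $\Delta$. Divide by $Q_m=P_m^{n+2}\prod_i(z-w_{m,i})$:
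$$G_m=G^\flat_m+Q_mR_m,\qquad\deg G^\flat_m<D.$$
Then $G^\flat_m\to G^\flat$ and $R_m\to R$. The holomorphic function $\delta(G_m-\tau Q_mR_m)/P_m$ converges uniformly in $(\tau,z)$ to $\delta(G-\tau z^DR)/z^\sigma$, so it has no zero for $m$ large.

Outside the roots of $P_m$, the homotopy $G_m-\tau Q_mR_m$ therefore avoids the branch locus, and lifts to the cone over $X$, starting from $\Psi_m$. The lifts are bounded, so they extend holomorphically to $\Delta$, continuously in $\tau$. At the roots of $Q_m$, their first four coordinates do not depend on $\tau$, and in particular do not all vanish. We get a homotopy of holomorphic maps $\overline\Delta\to X$ which keeps $\partial\Delta$ in $O$. It is constant at the points $w_{m,i}$, because $\pi$ is finite. We may thus replace $G_m$ by $G^\flat_m$, and $\gamma$ by the arc $(\pi|_O)^{-1}[G^\flat]$. This arc has the same $n$-jet as $\gamma$, since $D-b>n$.

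{\it Step 2: the parameter space.} Fix $O$ and $\Delta$; there are countably many choices. Consider the polynomial maps $G:\C\to\C^4$ of degree less than $D$ which define a map $\partial\Delta\to B$ and whose first coordinate has exactly $b$ zeros in $\Delta$. They form an open set. Near $\partial\Delta$, each of them has a unique lift $\Psi_G$ to the cone over $O$. Let ${\cal W}$ be the set of triples $(G,w,y)$, with $w\in\Delta^\ell$ and distinct $y_i\in X$, such that $\Psi_G$ extends holomorphically to $\Delta$ and $\Psi_G(w_i)$ lies on the line $y_i$. This is an analytic set, the first condition being the vanishing of the negative Laurent coefficients.

Let $\partial{\cal W}$ be the analytic subset where $G$ has a zero in $\Delta$, and ${\cal W}_0\subset\partial{\cal W}$ the one where $z^b$ divides $G$ and $w=0$. Outside $\partial{\cal W}$, the class of the disc $[\Psi_G]$, capped off in $O$, is locally constant. Let ${\cal W}_\beta$ be the union of the irreducible components not contained in $\partial{\cal W}$ on which this class is $\beta$. By Step 1, $(G^\flat,0,y)\in{\cal W}_\beta\cap{\cal W}_0$.

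Resolve the singularities of ${\cal W}_\beta$ so that $\partial{\cal W}$ and ${\cal W}_0$ pull back to divisors with normal crossings; it suffices to do this locally. The preimage of ${\cal W}_0$ is covered by countably many polydiscs $\Lambda=\{t_1=\dots=t_p=0\}$, in charts where the preimage of $\partial{\cal W}$ is $\{t_1\cdots t_p=0\}$. Setting $t_1=\dots=t_p=t$ gives the wedges.
\end{proof}

\subsection{A Jacobian estimate}

\begin{lemma}\label{lemmajac}
Consider a wedge whose points $y_i$ are constant. Let $\xi_1,\xi_2,\xi_3$ be chosen among the vector fields $\partial/\partial\lambda_j$ and $z\partial/\partial z$. Then, for every $\lambda$, the section $\xi_1\gamma_\lambda\wedge\xi_2\gamma_\lambda\wedge\xi_3\gamma_\lambda$ of $\gamma_\lambda^*\det TX$ vanishes to order at least $c$ at $z=0$.
\end{lemma}

\begin{proof}
The bundle $\Phi^*TX$ has a coherent extension to $W$: pull back by $\Psi$ a graded module defining $TX$. Let ${\cal E}$ be its reflexive hull. As $\Sigma$ has codimension two, $d\Phi$ extends to a morphism $TW\to{\cal E}$. The sheaf $\det{\cal E}$ is invertible. Let $\omega$ be a generator near a point of $\Sigma$. It has no zero on the discs $\Phi(\lambda,t,\cdot)$ with $t\neq0$. Hence its winding number along a small circle of $\gamma_\lambda$, with respect to a local frame of $\det TX$, is $-c_1(X)\beta$. Writing
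$$d\Phi(\xi_1)\wedge d\Phi(\xi_2)\wedge d\Phi(\xi_3)=f\omega,$$
we have to prove that $z^{2\ell+2}$ divides $f|_{t=0}$.

Localize the local ring of $W$ at the prime ideal $(t,z)$. We obtain a regular local ring $R$ of dimension two, and from now on all modules are taken over $R$. Let ${\cal E}'\subset{\cal E}$ be the image of $d\Phi$. We may assume that it has rank three, since otherwise $f=0$. Its reflexive hull ${\cal F}\subset{\cal E}$ is free, and ${\cal F}/{\cal E}'$ has finite length. The map $\Phi$ contracts each of the $\ell$ distinct hypersurfaces $\{z=w_i\}$ to a point, so $d\Phi$ has rank at most one along them. The determinant of ${\cal F}\to{\cal E}$ is therefore divisible by $\prod_i(z-w_i)^2$, which equals $z^{2\ell}$ modulo $t$.

Next, $\Phi$ has no continuous extension at any point of $\Sigma$. Indeed, a hyperplane missing $\gamma_\lambda(0)$ meets $\Phi(\lambda,t,\cdot)$ at points tending to $0$ with $t$. The flow of a vector field in the kernel of $d\Phi$ preserves $\Phi$, so it preserves $\Sigma$. Such a field is thus tangent to $\Sigma$.

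Let ${\cal E}''\subset{\cal E}'$ be the image of all the fields tangent to $\Sigma$. By what precedes, ${\cal E}'/{\cal E}''$ is a vector space of dimension two over the residue field. So multiplication by $t$ on the module ${\cal F}/{\cal E}''$ has a kernel of length at least two. As this module has finite length, the cokernel has the same length. The image of ${\cal E}''$ in ${\cal F}/t{\cal F}$, a free module over the discrete valuation ring $R/(t)$, thus has colength at least two. Hence the determinant in ${\cal F}$ of any three elements of ${\cal E}''$ is divisible by $z^2$ modulo $t$. This applies to the $d\Phi(\xi_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propjets}]
Restrict the wedges of Lemma \ref{lemmawedge} to countably many submanifolds covering $\Lambda$. By induction on the dimension, we can arrange that $\lambda\mapsto(j^n\gamma_\lambda,y(\lambda,0))$ is a submersion onto a submanifold $Z$, and that $\lambda\mapsto y(\lambda,0)$ has constant rank. This gives 1).

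Suppose that the latter map is a submersion. Near $t=0$, each fiber of $(\lambda,t)\mapsto y$ is then a manifold on which $t$ is a coordinate, and it carries a wedge with constant $y$. The kernel in 2) is spanned by the jets of the $\partial\gamma_\lambda/\partial\lambda_j$ for this wedge. Take the submodule of $V_{\gamma_\lambda}$ generated by these sections, by $z\gamma_\lambda'$ and by $z^{n+1}V_{\gamma_\lambda}$. Its codimension is the least order of the determinant of three generators. This is at least $c$, by Lemma \ref{lemmajac} and because $n\geq c$.
\end{proof}

\section{Main results}

\subsection{Spinor states}\label{subsectspinor}

Let $(X,c_X)$, $L$, $\s$, $d$, $k$ and $r$ be as in the introduction. The spin structure includes an orientation of $L$. Fix an involution $\tau$ of $\{1,\dots,k\}$ with $r$ fixed points, one of which is $1$. Let ${\cal X}$ be the set of $k$-tuples of distinct points such that $c_X(x_i)=x_{\tau(i)}$, and $x_i\in L$ when $\tau(i)=i$. It is a connected, totally real submanifold of $X^k$ of real dimension $3k$.

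Rational curves of a given class through a generic point are free, see \S II.3 of \cite{Ko}. Hence, over a dense Zariski open subset of $X^k$, the $k$-pointed irreducible rational curves of class $d$ form a finite unramified covering, of degree $N_d\geq0$. We shrink this subset so that it is real and each curve passes only once through each point. Its points are called {\it generic}. By Lemma 1.2 of \cite{W1}, these curves are immersed, with normal bundle $N\cong{\cal O}(k-1)^{\oplus2}$.

We recall the definition of \S2.2 of \cite{W1}. Let $\x\in{\cal X}$ be generic and $A\in{\cal R}_d(\x)$. The real part of the normalization of $A$ is a circle immersed in $L$. A real subbundle of $N$ of degree $k-1$ gives a field of normal lines along this circle. It is orientable if $k$ is odd. If $k$ is even, it is made orientable by adding a positive half twist. Together with the tangent vector, it defines a loop of direct frames of $TL$. Then $sp(A)=+1$ if this loop lifts to the spin bundle, and $sp(A)=-1$ otherwise. The function $\chi^{d,\s}_r$ is locally constant on the generic points of ${\cal X}$.

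\subsection{Statement of the results}

\begin{theo}\label{maintheorem}
Assume that $c_1(X)=M+[E]-[F]$ in $H^2(X;\Q)$, where $E$ and $F$ are effective $\Q$-divisors and:

{\rm (P1)} the supports of $E$ and $F$ are disjoint from $L$, and $F\cdot d=0$;

{\rm (P2)} $M\cdot C\geq0$ for every rational curve $C\subset X$;

{\rm (P3)} the points of $L$ lying on a rational curve $C$ with $M\cdot C=0$ are contained in a countable union $\Theta$ of algebraic curves.

\noindent Assume also that $E=0$ or that $r=k$. Then $\chi^{d,\s}_r(\x)$ takes the same value at all generic $\x\in{\cal X}$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theointro}]
In case 1), take $M=c_1(X)$ and $E=F=0$. In case 2), let $M$ be the pullback of $-K_Y$, $E=0$ and $F=K_{X/Y}$. This divisor is effective since the singularities are canonical, and $F\cdot d=2k-2k=0$. The curves on which $M$ vanishes are contracted in $Y$, so they miss $L$, and so does $F$. In case 3), take $M$ ample and $F=0$.
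\end{proof}

\begin{rem}
1) Case 2) accounts for all the rational curves of $Y$ of anticanonical degree $2k$ through $k$ generic points. Indeed, the class $d$ of the strict transform of such a curve satisfies $2k\leq c_1(X)d=2k-F\cdot d\leq2k$.

2) The condition on $-K_X$ in case 3) holds as soon as the augmented base locus of $-K_X$ misses $L$. Indeed, for a real ample divisor $H$ and some $m>0$, the real sections of $-mK_X-H$ then have no common zero on $L$. The sum of the squares of a basis of these sections defines a divisor disjoint from $L$.
\end{rem}

\section{Proof of Theorem \ref{maintheorem}}

Fix a real embedding $X\subset\C P^N$. We may assume that the degree $h$ of $d$ is positive. For $I\subset\{1,\dots,k\}$, we write $x_I=(x_i)_{i\in I}\in X^I$.

\subsection{Genericity arguments}\label{subsectgeneric}

Choose a class $\alpha$, an integer $q\geq0$, disjoint sets of indices $I_0\neq\emptyset,I_1,\dots,I_q$ with union $I$, classes $\beta_j$ of positive degree and manifolds $Z_j\in{\cal Z}(\beta_j,\#I_j)$ for $1\leq j\leq q$. Let ${\cal A}$ be the analytic space of tuples consisting of a morphism $v:\C P^1\to X$ of class $\alpha$, of distinct points $(z_i)_{i\in I_0}$, $p_1,\dots,p_q$ of $\C$, and of $y\in X^{I\setminus I_0}$, such that for each $j$, the jet of $v(p_j+\cdot)$ and $y_{I_j}$ form a point of $Z_j$. The points $v(z_i)$ and $y$ define a map ${\cal A}\to X^I$.

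Cover ${\cal A}$ by countably many manifolds, each mapped submersively onto a locally closed submanifold of $X^I$. Those of the images which have positive codimension are called {\it exceptional}. The image in $X^I$ of a non-submersive $Z\in{\cal Z}(\beta,\#I)$ is a countable union of submanifolds of positive codimension, which we also call exceptional. As the choices vary, we obtain countably many exceptional submanifolds.

\begin{lemma}\label{lemmaexcess}
Consider a point of ${\cal A}$ whose image in $X^I$ consists of distinct points and lies on no exceptional submanifold of codimension greater than $\epsilon$. Assume either that $\epsilon=0$, or that $\epsilon=1$, $I=I_0$ and $\#I\geq2$. Put $e=c_1(X)(\alpha+\sum_j\beta_j)-2\#I$. Then $e\geq q-\epsilon$ if $v$ is not constant, and $e\geq2q-2$ if $v$ is constant.
\end{lemma}

\begin{proof}
In both cases, the projections $Z_j\to X^{I_j}$ are submersions. Consider the vectors $(\dot v,\dot z,\dot p,\dot y)$ tangent at our point to one of the manifolds covering ${\cal A}$, and such that $\dot y=0$. The tuples $(\dot v(z_i)+\dot z_iv'(z_i))_{i\in I_0}$ fill a subspace $S$ of codimension at most $\epsilon$ in $\bigoplus_{i\in I_0}T_{v(z_i)}X$. Since $\#I_0>\epsilon$, the space $S$ surjects onto one of the summands.

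The germ of $\dot v+\dot p_jv'$ at $p_j$ lies in the module given by Proposition \ref{propjets}. This module contains $(z-p_j)v'$, so adding $\C v'$ to it gives again a module. Let ${\cal G}\subset v^*TX$ be the subsheaf having these enlarged modules as stalks at the $p_j$, and equal to $v^*TX$ elsewhere. It contains all the sections $\dot v$, as well as $dv(T\C P^1)$. Its global sections therefore generate it at one of the points $z_i$. So ${\cal G}$ is a sum of three line bundles of non-negative degrees, and $h^0({\cal G})=\deg{\cal G}+3$.

If $v$ is not constant, then
$$\deg{\cal G}\leq c_1(X)\alpha-\sum_j\big(1-c_1(X)\beta_j+2\#I_j\big)=e+2\#I_0-q.$$
The evaluation map $H^0({\cal G})\oplus\C^{I_0}\to\bigoplus T_{v(z_i)}X$ contains $S$ in its image, and the three-dimensional space of reparametrizations in its kernel. Hence $3\#I_0-\epsilon\leq\deg{\cal G}+\#I_0$, which gives $e\geq q-\epsilon$.

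If $v$ is constant, then $\#I_0=1$ and $v'=0$, so that $0\leq\deg{\cal G}\leq e+2-2q$.
\end{proof}

Call a generic $\x\in{\cal X}$ {\it very general} if no $x_I$ lies on an exceptional submanifold, if no $x_i$ lies on $\Theta$ or on $F$, and if the following holds.

(G) Every rational curve $B$ through $x_I$, with $I\neq\emptyset$ and $c_1(X)B=2\#I$, is disjoint from $\Theta$ and from the analogous curves through $x_{I'}$, for all $I'$ disjoint from $I$.

A general member of a complete family of free curves avoids any given algebraic curve, see Proposition II.3.7 of \cite{Ko}. So (G) holds outside countably many proper subvarieties of $X^k$, and very general points are dense in ${\cal X}$. It suffices to compare two such points $\x(0)$ and $\x(1)$.

Let $H\subset X$ be the section by a general real quadric close to $\sum X_i^2=0$. It is smooth, has no real point, misses $\x(0)$ and $\x(1)$, and is transversal to the curves of class $d$ through these configurations. Join them by a smooth path $\x(s)$ in ${\cal X}$ such that for every $s\in[0,1]$:

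(i) no $x_I(s)$ lies on an exceptional submanifold of codimension at least two, and for disjoint $I,I'$, the tuples $x_I(s)$ and $x_{I'}(s)$ do not both lie on exceptional submanifolds;

(ii) if $I\cap\tau(I)=\emptyset$, then $x_I(s)$ lies on no exceptional submanifold;

(iii) no $x_i(s)$ lies on $\Theta$, $H$ or $F$.

\noindent A generic path has these properties, since they exclude countably many submanifolds of real codimension at least two in ${\cal X}$.

\subsection{Admissible stable maps}

Let $(u,C,z)$ be a genus zero stable map of class $d$ with $u(z)=\x\in{\cal X}$. Suppose that $C$ has a real structure for which $u$ is equivariant and which permutes the marked points by $\tau$. As $z_1$ is real, the invariant components of $C$ form a connected subcurve, the {\it core}. Each of them has a circle of real points, mapped to $L$, and they meet at real nodes. The rest of $C$ consists of trees, the {\it tails}, attached to the core at conjugate pairs of non-real points. A {\it cluster} is a component of the core together with its tails. Since $L$ is orientable, $c_1(X)$ is even on every cluster.

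The points $x_i$ being distinct, a maximal connected subcurve on which $u$ is constant carries at most one marked point. By stability, it meets at least two non-constant components. In particular, $u$ is non-constant on each tail and on each side of a node.

We say that $(u,C,z)$ is {\it admissible} if:

(A1) for each tail $T$, the germ of the core at its attaching point absorbs $(u_*[T],(x_i)_{z_i\in T})$;

(A2) each cluster $K$ satisfies $E\cdot K\geq0$ and $F\cdot K=0$.

\noindent A real node divides $C$ into two sides, of classes $d_1,d_2$, carrying $k_1,k_2$ marked points. It is called {\it neutral} if $c_1(X)d_1=2k_1$, or equivalently $c_1(X)d_2=2k_2$.

\begin{prop}\label{propadm}
All real nodes of an admissible stable map through $\x(s)$ are neutral. If $s\in\{0,1\}$, such a map is the normalization of a curve of ${\cal R}_d(\x(s))$.
\end{prop}

\begin{proof}
Consider a real node. The integers $c_1(X)d_j-2k_j$ are even and have sum zero. So it suffices to prove that $c_1(X)d_j>2k_j-2$ for $j=1,2$.

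{\it Case $E=0$.} Assign each index $i$ to a non-constant component passing through $x_i$, on the same side as $z_i$. Suppose that the component $B$ receives the set $I\neq\emptyset$. By (iii), it is not mapped into $F$, so $M\cdot B\geq c_1(X)B$. Lemma \ref{lemmaexcess} with $q=0$ gives $M\cdot B\geq2\#I$, unless $x_I$ lies on an exceptional submanifold. By (i), this happens for at most one $B$. For that component we still have $M\cdot B>2\#I-2$. If $\#I\geq2$, this follows from the lemma with $\epsilon=1$. If $\#I=1$, the point is real by (ii) and outside $\Theta$ by (iii), so $M\cdot B>0$. Using (A2) and (P2), we get $c_1(X)d_j=M\cdot d_j>2k_j-2$.

{\it Case $r=k$.} The tails carry no marked point, and each cluster satisfies $c_1(X)K\geq M\cdot K\geq0$. Assign each index $i$ to a non-constant cluster on the same side as $z_i$, whose real component has $x_i$ in its image. Such a cluster is found by following real nodes from $z_i$. A cluster $K$ which receives $k'$ indices satisfies $c_1(X)K\geq2k'$. This is clear if $k'=0$. If $k'=1$, some non-constant component of $K$ passes through a point of $L\setminus\Theta$, so the even integer $c_1(X)K$ is positive. If $k'\geq2$, then (A1) and Lemma \ref{lemmaexcess} give $c_1(X)K\geq2k'-1$, and parity concludes. Summing over the clusters of a side, $c_1(X)d_j\geq2k_j$.

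Now let $s\in\{0,1\}$, and make the same assignments, without reference to a node. Lemma \ref{lemmaexcess} applies with $\epsilon=0$. We claim that each non-constant component $B$ either has $M\cdot B=0$, or passes through some $x_I$, $I\neq\emptyset$, with $c_1(X)B=2\#I$, the sets $I$ being pairwise disjoint. If $E=0$, this follows from
$$2k=M\cdot d\geq\sum M\cdot B\geq\sum c_1(X)B\geq2k,$$
where the sums run over the components receiving an index. If $r=k$, all the inequalities $c_1(X)K\geq2k'$ are equalities. A cluster with $k'=0$ then has $M\cdot K=0$. A cluster with $k'\geq1$ has no tail, by Lemma \ref{lemmaexcess} and because $q$ is even. This proves the claim. A component of the second kind is birational onto its image, since this image also satisfies $c_1\geq2\#I$.

By (G) and (P3), a point of $L$ on the image of a component of the second kind lies on the image of no other non-constant component. Since $x_1\in L\setminus\Theta$, it follows that $z_1$ lies on a component of the second kind, which is therefore real, and that this component has no real node. So $C$ is a single cluster. Lemma \ref{lemmaexcess}, applied to this cluster with all the marked points, gives $q\leq0$. Hence $C$ is irreducible.
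\end{proof}

\subsection{Perturbation near the real part}

Let $U$ be an invariant neighborhood of $L$ whose closure misses $H$, $E$ and $F$. Let $U'$ be an invariant neighborhood of $\R P^1$ in $\C P^1$ whose closure misses $\pm\sqrt{-1}$. A {\it perturbation} $\nu$ is a smooth equivariant family of antilinear maps
$$\nu_{j,s}(y,\zeta):T_{\zeta_j}\C P^1\to T_yX,\qquad1\leq j\leq h,\quad s\in[0,1],\quad(y,\zeta)\in X\times(\C P^1)^h,$$
which vanishes outside $U\times(U')^h$ and for $s\in\{0,1\}$. We take $\nu$ in a small ball of a Floer $C^\varepsilon$-space of perturbations.

Consider $\C P^1$ with its standard real structure, points $z_1,\dots,z_k$ which conjugation permutes by $\tau$, and non-real points $a_1,\dots,a_h$. We require that the points $z_i$, $a_j$, $\overline a_j$ are all distinct. Let $\zeta_j$ be the real M\"obius transformation with $\zeta_j(z_1)=\infty$ and $\zeta_j(a_j)=\sqrt{-1}$. Denote by $\M(\nu)$ the set of tuples $(s,u,z,a)$, modulo $PGL_2(\R)$, where $u:\C P^1\to X$ is an equivariant map of class $d$ and
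\begin{equation}\label{eqpert}
\overline\partial u=\sum_j\nu_{j,s}(u,\zeta)\circ d\zeta_j,\qquad u(z_i)=x_i(s),\qquad u(a_j)\in H.
\end{equation}
Such a map $u$ meets $L$ and is holomorphic outside $u^{-1}(\overline U)$. Its intersections with $H$, $E$ and $F$ are therefore isolated and positive. Consequently it misses $F$. As $H\cdot d=2h$, it meets $H$ exactly at the points $a_j,\overline a_j$, and transversally.

The first equation means that $(u,\zeta)$ is pseudo-holomorphic for an almost complex structure on $X\times(\C P^1)^h$, which is tame when $\nu$ is small \cite{Gro}. We apply Gromov compactness for discs \cite{Fr} to one half of $\C P^1$, and double the limit. This gives a compactification $\overline\M(\nu)$ of $\M(\nu)$ by real stable maps to $X\times(\C P^1)^h$. Only limits of elements of $\M(\nu)$ are added. Cores, tails and clusters are defined as before.

\begin{lemma}\label{lemmalimit}
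Let $\nu_m\to\nu$ and let $(s,u,\zeta,C,z)$ be a limit of elements $(s_m,u_m,z^m,a^m)$ of $\M(\nu_m)$.

1) Each $\zeta_j$ has degree one on one component of the core, and is constant on the other components of $C$. Let $a_j$ be the point of this component where $\zeta_j=\sqrt{-1}$.

2) Every tail is attached at one of the points $a_j,\overline a_j$. Conditions {\rm (A1)} and {\rm (A2)} hold.

3) At a point of the core where no tail is attached, the intersection multiplicity of $u$ with $H$ is the number of points $a_j,\overline a_j$ located there.

4) If $\zeta$ is constant on a component of the core, so is $u$.

5) If $\nu$ vanishes at time $s$, then $(u,C,z)$ is an admissible stable map to $X$.
\end{lemma}

\begin{proof}
The total degree of $\zeta_j$ is one, and the only component where it is not constant has to be invariant. This gives 1). In particular, $u$ is holomorphic on the tails, and non-constant on each of them by stability.

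Each component of the core meets $L$, so its intersections with $H$ are isolated and positive. Let $T$ be a tail attached at $p$, and take a small circle around $p$ in the core. The corresponding disc of $u_m$ has intersection number at least $H\cdot T>0$ with $H$, so it contains one of the points $a^m_j,\overline a^m_j$. Shrinking the circle, we find $j$ such that $\zeta_j(p)=\pm\sqrt{-1}$. The perturbation thus vanishes on a fixed disc around $p$, and the maps $u_m$ are holomorphic on it. This is (A1). The real nodes are mapped to $L$. So the intersection number of a cluster with $E$ or $F$ equals that of the corresponding part of $u_m$, cut out along circles mapped into $U$. This gives (A2).

Statement 3) is Hurwitz's theorem. On a component of the core where $\zeta$ is constant, $u$ is holomorphic, and it misses the ample divisor $H$ by 2) and 3). This gives 4). Finally, a component where $u$ is constant and $\zeta$ is not carries two conjugate tails, by 3), and also $z_1$ or a real node. So $(u,C,z)$ is stable, which gives 5).
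\end{proof}

\begin{prop}\label{propmanifold}
For small generic $\nu$, the space $\overline\M(\nu)$ is a compact one-dimensional manifold. Its boundary consists of the curves of ${\cal R}_d(\x(0))$ and ${\cal R}_d(\x(1))$, each with its $2^hh!$ markings $a$. The complement of $\M(\nu)$ is finite. It consists of curves with two real components, joined at a neutral node.
\end{prop}

\begin{proof}
For $\nu$ small, all real nodes occurring in $\overline\M(\nu)$ are neutral. Otherwise, there would be $\nu_m\to0$ and curves in $\overline\M(\nu_m)$ with a non-neutral real node. A subsequence converges, and this node persists in the limit. By a diagonal argument, the limit is also a limit of elements of $\M(\nu_m)$. This contradicts Lemma \ref{lemmalimit} and Proposition \ref{propadm}.

The same two results describe the points of $\overline\M(\nu)$ with $s\in\{0,1\}$. These curves have normal bundle ${\cal O}(k-1)^{\oplus2}$ and are transversal to $H$. So they are regular solutions of (\ref{eqpert}) for fixed $s$, and are boundary points.

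Consider now a point of $\overline\M(\nu)$ with $0<s<1$, and keep only its core $C_0$. Let $\kappa$ be the number of nodes of $C_0$. Mark on $C_0$ the $r$ real points $z_i$, the points $a_j,\overline a_j$, and the non-real points $z_i$ lying on $C_0$. Let $P$ contain one point of each of the distinct conjugate pairs so obtained. The pointed curve $C_0$ is stable and, with its labels, it determines $\zeta$. It has $r+2\#P-3-\kappa$ real moduli.

For $p\in P$, let $\beta_p$ be the class of the tail at $p$, or zero if there is none. Let $\ell_p$ be the number of points $z_i$ at $p$ or on this tail. The map $u|_{C_0}$ satisfies at $p$ a condition of some complex codimension $c_p$, of one of three kinds.

-- If $p=z_i$, the condition is $u(p)=x_i(s)$, and $c_p=3$. No $a_j$ or $\overline a_j$ lies at $p$, by (iii).

-- If $\mu\geq1$ of the points $a_j,\overline a_j$ lie at $p$ and there is no tail, the condition is contact of order $\mu$ with $H$, and $c_p=\mu$.

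-- If there is a tail, the jet of $u$ and the points $x_i(s)$ on the tail belong to some $Z\in{\cal Z}(\beta_p,\ell_p)$. By (ii), $Z$ is submersive over $X^{\ell_p}$. So $c_p\geq2-c_1(X)\beta_p+2\ell_p$, by Proposition \ref{propjets}.

\noindent In the last two cases, the perturbation vanishes near $p$, so these are conditions on holomorphic jets.

For each of the countably many types of such data, the conditions are cut out transversally when $\nu$ is allowed to vary. Indeed, let $A$ be a component of $C_0$ on which some $\zeta_j$ is not constant, hence injective. A non-real point $w\in A$ close to $\R A$ is mapped into $U\times(U')^h$. Variations of $\nu_{j,s}$ produce a dense set of the equivariant $(0,1)$-forms supported near $w$ and $\overline w$. They do not affect the other components, where $d\zeta_j=0$. By unique continuation for the adjoint operator, the linearized equation on $A$ is then surjective. This remains true on the sections which vanish at finitely many given points, and to any given order at the points near which the perturbation vanishes; compare \S3.4 of \cite{MS} and \S6 of \cite{CM}. The other components of $C_0$ form trees on which $u$ is constant, each with at most one marked point. On such a tree, $\overline\partial$ is surjective with prescribed value at one point. Hence the universal space of solutions on $C_0$ is a manifold, on which the evaluation of $s$ and of all the above values and jets is a submersion.

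The real Cauchy-Riemann operator on $C_0$ has index $2k-2\sum_pc_1(X)\beta_p+3$, and $k-r=2\sum_p\ell_p$. By the Sard-Smale theorem, for generic $\nu$, the cores of a given type form a manifold of dimension
\begin{multline*}
1+(r+2\#P-3-\kappa)+\Big(2k-2\sum_pc_1(X)\beta_p+3\Big)-3r-2\sum_pc_p\\
=1-\kappa+2\sum_{p\in P}\big(1-c_1(X)\beta_p+2\ell_p-c_p\big).
\end{multline*}
The term of the last sum is $0$ in the first case, $1-\mu$ in the second one, and at most $-1$ in the third one. So there is no tail, the points $a_j,\overline a_j$ are distinct, and $\kappa\leq1$.

If $\kappa=0$, the curve is a regular point of $\M(\nu)$. If $\kappa=1$, it is a regular isolated solution with two real components. By the gluing theorem at a regular boundary node, see \S7.1 of \cite{FOOO}, it has a neighborhood in $\overline\M(\nu)$ which is an interval, parametrized by the real smoothing parameter of the node. By compactness, there are finitely many such curves.
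\end{proof}

\subsection{Orientations and end of the proof}

Let $\mathfrak a$ be the Lie algebra of $PGL_2(\R)$. Let $D$ be a real Cauchy-Riemann operator on an equivariant bundle of rank three and degree $2k'$ over $\C P^1$. We use three standard facts on its determinant line.

(O1) A choice of one half of $\C P^1$ and a spin structure on the real part of the bundle orient $\det D$, continuously in families. Changing the spin structure, with the same orientation of the bundle, reverses the orientation of $\det D$. See \S8.1 of \cite{FOOO} and \S2 of \cite{Sol}.

(O2) Choosing the other half multiplies the orientation of $\det D\otimes(\det\mathfrak a)^{-1}$ by $(-1)^{k'}$. This is the computation giving Theorem 1.1 of \cite{FOOO2}.

(O3) When two discs are glued at a boundary point, the orientation of the result is the fiber product orientation, up to a sign depending only on the degrees. See \S8.3 of \cite{FOOO}.

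\begin{prop}\label{proporient}
The manifold $\overline\M(\nu)$ has an orientation for which the local degree of $s$ at a boundary point $A$ is $\eta\,sp(A)$, where $\eta\in\{\pm1\}$ depends only on $k$ and $r$.
\end{prop}

\begin{proof}
The tangent line of $\M(\nu)$ is ${\cal L}\otimes T[0,1]$, where ${\cal L}$ is the determinant of the linearization of (\ref{eqpert}) for fixed $s$:
$${\cal L}=\det D_u\otimes(\det\mathfrak a)^{-1}\otimes\bigotimes_p\big(\det T_p\otimes(\det N_p)^{-1}\big).$$
Here $p$ runs over the real points $z_i$, one point $z_i$ in each conjugate pair, and the points $a_j$. For real $p$, the space $T_p$ is the tangent line of $\R P^1$ and $N_p=T_{u(p)}L$. For the other ones, $T_p$ is the complex tangent line, and $N_p$ is $T_{u(p)}X$ or the normal line of $H$, respectively.

The choice of a half orients $\R P^1$, hence all the factors. The differences $\dim T_p-\dim N_p$ are even, so the order of the factors is irrelevant. Exchanging the two points of a pair $z_i,\overline z_i$ multiplies the orientation by $(-1)^{1+3}=1$. By (O2), changing the half multiplies it by $(-1)^{k+r}=1$. So $\M(\nu)$ is oriented.

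Consider a curve $C_1\cup C_2$ of $\overline\M(\nu)\setminus\M(\nu)$. Choose halves of $C_1$ and $C_2$, and real coordinates $w_1,w_2$ at the node which have positive imaginary parts on these halves. The smoothings are $w_1w_2=-t$, and for $t>0$ the two halves glue to a half. Near this curve, linear gluing replaces the first two factors of ${\cal L}$ by
$$\bigotimes_{j=1,2}\big(\det D_{u|C_j}\otimes(\det\mathfrak a)^{-1}\otimes\R\partial_{w_j}\big)\otimes(\det TL)^{-1}\otimes\R\partial_t.$$
By (O3), our orientation for $t>0$ is the product orientation, up to a universal sign. The orientation for $t<0$ is obtained by the same rule from the other half of $C_2$. This change reverses both $w_2$ and $t$. It contributes $(-1)^{c_1(X)d_2/2}$ by (O2), and $-1$ for each real marked point of $C_2$. The total sign is $(-1)^{c_1(X)d_2/2+k_2}$, which is $1$ because the node is neutral. So the orientation extends to $\overline\M(\nu)$.

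At a boundary point, the linearization is invertible and trivializes ${\cal L}$. The local degree of $s$ is the sign of this trivialization. The points $a_j$ contribute $+1$, since $du$ is a complex isomorphism onto the normal line of $H$. Deform $D_u$, through triangular operators, to the direct sum of the operators of $T\C P^1$ and $N\cong{\cal O}(k-1)^{\oplus2}$. The linearization stays invertible. Its sign thus depends only on the pointed real curve, on $N$, and on the spin structure of $T\R P^1\oplus\R N$. The same is true of $sp(A)$, and both are reversed by a change of spin structure.

Their product $\eta$ does not depend on the orientation of $\R N$, since $N$ has real automorphisms which reverse it. It is also unchanged when the marked points move, when the real ones are renumbered, and when two conjugate ones are exchanged. Hence it depends only on $k$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
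Choose $\nu$ as in Proposition \ref{propmanifold}. The map $s:\overline\M(\nu)\to[0,1]$ has the same degree over $0$ and over $1$. By Proposition \ref{proporient}, these degrees are $2^hh!\,\eta\,\chi^{d,\s}_r(\x(0))$ and $2^hh!\,\eta\,\chi^{d,\s}_r(\x(1))$.
\end{proof}

\section{A study of the hypotheses}

\subsection{Toric threefolds with compact real torus}\label{subsecttoric}

Let $X$ be a smooth projective toric threefold whose fan is symmetric with respect to the origin. The involution $t\mapsto1/\overline t$ of the torus extends to a real structure, with $\R X=(S^1)^3$. The anticanonical divisor is the sum of the toric divisors, which have no real point. Subtracting from it a small multiple of an ample effective toric divisor, we see that case 3) of Theorem \ref{theointro} applies, for every such fan and every class.

These invariants do not all vanish. Let $v_1,v_2,v_3$ be primitive generators of rays of the fan, with $|\det(v_1,v_2,v_3)|=n>0$. Let $d$ have degree one on the six divisors given by the $\pm v_i$, and zero on the other toric divisors, so that $k=3$. The curves of class $d$ meeting the torus are the images of the curves of tridegree $(1,1,1)$ of $(\C P^1)^3$ under the isogeny defined by the $v_i$. Three generic real points have $n^3$ lifts, all real, which give $n^2$ curves. Their framings are translation invariant, and their real parts all have class $v_1+v_2+v_3$ modulo $2$. So they have the same spinor state, and $|\chi^{d,\s}_3|=N_d=n^2$.

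\subsection{Two threefolds on which the count is not invariant}

Equip $(\C P^1)^3$ with the real structure $(\rho,\varphi,\theta)\mapsto(\overline\rho,1/\overline\varphi,\overline\theta)$. A {\it face} is one of the six surfaces on which a coordinate equals $0$ or $\infty$.

Let $X_1$ be the blow-up of the four lines $\{\rho,\varphi\in\{0,\infty\}\}$. In a second copy of $(\C P^1)^3$, with third coordinate denoted by $\theta'$, let $X_2$ be the blow-up of the four points
$$(0,0,\infty),\quad(0,\infty,\infty),\quad(\infty,0,0),\quad(\infty,\infty,0).$$
The centers have no real point, so both real parts are $3$-tori. Let $d$ have degree one on each exceptional divisor, and tridegree $(2,2,1)$ on $X_1$, $(2,2,3)$ on $X_2$. In both cases $k=3$.

\begin{theo}\label{theofail}
1) The class $-K_{X_1}$ is nef and big. The class $-K_{X_2}$ is negative on exactly two irreducible curves, and positive on all the other ones which meet $\R X_2$.

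2) On both threefolds and for every $\s$, we have $|\chi^{d,\s}_3(\x)|=4$ on a non-empty open set of real triples, and ${\cal R}_d(\x)=\emptyset$ on another one.
\end{theo}

\begin{proof}
1) The threefold $X_1$ is the product of $\C P^1$ with a toric surface of degree four whose invariant curves have self-intersection $-1$ or $-2$. So $-K_{X_1}$ is nef and big.

On $X_2$, the class $c_1$ is positive on the curves of the exceptional divisors. Let $C$ be another irreducible curve, of tridegree $(a,b,c)$ and of total degree $m$ on these divisors. Then $c_1(X_2)C=2(a+b+c-m)$. Each pair of opposite faces contains the four points. So $m\leq2a$ unless $C$ lies in a $\rho$-face, and likewise for $b$ and $c$. This gives $c_1(X_2)C>0$ if $C$ lies in no face, and $c_1(X_2)C\geq0$ if it lies in exactly one. If this one is a $\rho$-face, its two blown up points lie in a single $\theta'$-face. Then $m\leq\min(c,2b)$ and $c_1(X_2)C>0$. The same holds for a $\theta'$-face, and the $\varphi$-faces have no real point. Finally, the intersection of two faces has $c_1(X_2)C=2-2m$. Those with $m=1$ lie in $\varphi$-faces, and exactly two have $m=2$.

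2) A rational curve of class $d$ meeting the torus is disjoint from the strict transforms of the $\rho$-faces and of the $\varphi$-faces. So the zeros and poles of $\rho$ and $\varphi$ are its four points on the exceptional divisors. It follows that $\rho=g_1g_2$ and $\varphi=g_1/g_2$, for functions $g_1,g_2$ of degree one, unique up to a common sign. On $X_2$, put $\theta=\rho\theta'$. In both cases $\theta$ has degree one on the curve, and we use it as a parameter. Conversely, generic M\"obius transformations $g_1,g_2$ of $\theta$ define a curve of class $d$. It passes through three points $(\rho_i,\varphi_i,\theta_i)$ when
$$g_1(\theta_i)=\pm\sqrt{\rho_i\varphi_i},\qquad g_2(\theta_i)=\rho_i/g_1(\theta_i).$$
Hence $N_d=4$.

On a real curve of class $d$, the function $\rho$ has no real zero or pole, so it has constant sign on the real part. Thus ${\cal R}_d(\x)$ is empty when $\rho_1>0>\rho_2$.

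If all the $\rho_i$ are positive, then $g_2(\theta_i)=\overline{g_1(\theta_i)}$, and the four curves are real. The rational map from the manifold $(\C P^1)^3$ with coordinates $(g_1,g_2,\theta)$ to $X_1$ or $X_2$ is a local isomorphism along them. So we may compute the framings upstairs, where the real part is $\{g_2=\overline g_1\}=S^2\times\R P^1$. The normal bundle is $g_1^*T\C P^1\oplus g_2^*T\C P^1$, and $(dg_1,dg_2)$ spans a real subbundle of degree two. The loop of frames is therefore homotopic to $(\partial_\theta,g_1',\sqrt{-1}g_1')$.

Fix distinct $\varphi_i$ and distinct $\theta_i$, and take the $\rho_i$ close to $1$. For each of the four curves, $g_1(\R P^1)$ is then close to the unit circle. So, up to homotopy, the frame is constant in the coordinates $(\rho,\arg\varphi,\arctan\theta)$ of the region $0<\rho<\infty$. The real part of the curve winds once in $\theta$ and $\pm2$ times in $\varphi$. The obstruction to lifting a constant frame along a loop depends only on the class of the loop modulo $2$. Hence the four spinor states are equal.
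\end{proof}

Thus, in Theorem \ref{maintheorem}, the example $X_1$ shows that (P3) cannot be dropped. Nor can the condition that $E$ misses $L$, since $-K_{X_1}$ is the sum of an ample and of an effective divisor. The example $X_2$ shows that (P2) does not allow even finitely many exceptions.

\begin{rem}
With the real structure of \S\ref{subsecttoric}, the same complex threefold $X_1$ falls under case 1) of Theorem \ref{theointro}, although its Gromov-Witten invariants are not enumerative. Indeed, through any generic triple passes a reducible stable map of class $d$. One of its components has $\varphi$ and $\theta$ of degree one, and $\rho$ of degree two with poles at $\varphi=0,\infty$. The other one is a curve $\{\rho=0,\ \theta=\text{const}\}$.
\end{rem}

\begin{rem}\label{remquadric}
In \cite{W1}, spinor states are also defined on non-orientable components, by means of a $Pin^-$ structure. Contrary to the statement in the preprint version of that paper, the resulting count need not be invariant. Consider the quadric $x_1^2+x_2^2+x_3^2=y_1^2+y_2^2$, on which exactly one conic passes through three generic points. Its real part is the quotient of $\R^3\setminus\{0\}$ by a homothety of negative ratio. The real part of the conic $\{x_3=y_2=0\}$ bounds a disc, around which its frame turns once. Its spinor state is $-1$. The real part of $\{x_2=x_3=0\}$ is the image of a ray with a constant frame, and represents the square of the deck transformation. The lifts $\pm e_1e_2e_3$ of $-id$ to $Pin^-_3$ have square $+1$, so its spinor state is $+1$. Both values thus occur on open sets of real triples. This is why $L$ is assumed orientable throughout.
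\end{rem}

\end{document}
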